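\documentclass[aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title{Critical scaling of the time correlation matrix of a bosonic Josephson junction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The return and transition probabilities of a bosonic Josephson junction that is measured at random times are determined for a large number $N$ of bosons. The result is uniform in the number $k$ of time steps and in the interaction $u$, including the self-trapping point $u=2$. At this point the probabilities relax on the scale $k\sim\log^2N$, according to an explicit scaling function, to a plateau on which their ratio is $3:1$. At later times the apparent transition moves along an explicit line in the $(u,\log k)$ plane. The same line governs the response to an exponentially small tilt, for which the recurrent part of the return probability jumps by a factor of two. For $u>2$ the typical decay time, the time of the last revival, and the decay time of the smallest level spacing grow with three different exponential rates.
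\end{abstract}

\maketitle

\section{Introduction}

A finite quantum system remembers a symmetry-breaking preparation as long as the small splittings between levels of opposite parity are unresolved. Whether a symmetry appears broken therefore depends on the coupling, the system size and the observation time together. Near a transition none of these can be sent to its limit first without losing information.

Ziegler proposed to study such near degeneracies with the diagonal elements of the time correlation matrix (TCM), which are probabilities averaged over the errors of a clock \cite{Z1,Z0}. They consist of a recurrent part $P_N$ and a decaying part, whose largest decay time $T_m$ is set by the smallest level spacing. For the bosonic Josephson junction (BJJ) he evaluated them exactly without interaction and numerically for 20 interacting bosons. He found a jump of the return probability and a peak of the transition probability near $u=1.89$, close to the mean-field self-trapping point $u=2$ \cite{Milburn}.

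Several parts of the large-$N$ picture are known from semiclassical and numerical work. The participation number $1/P_N$ scales as $\sqrt N$ in general and as $\sqrt N\log N$ on the separatrix \cite{Chuchem,CYZ}. Lerma-Hern\'andez {\it et al.} obtained its prefactor and a theta series for the return probability, in one parity sector and away from critical energies \cite{Lerma}. Rapedius gave a heuristic error-function crossover for the population imbalance at short times \cite{Rapedius}. Tunnel splittings have been calculated by WKB methods \cite{Garg,Pudlik}, and the sensitivity of doublets to tiny perturbations is well known \cite{JMS,Ven}. Recently Bardin, Minguzzi and Salasnich proved that self-trapping ends at a finite time for every $N$, and studied its onset numerically \cite{Bardin}.

Here we derive one asymptotic formula for the diagonal TCM elements that holds for all times and through the transition. It contains the known noncritical value of $P_N$ as a special case. Its new consequences are the dynamical scaling function at the transition, the dependence of the transition on the observation time and on a tilt, and the separation of three decay times. No semiclassical approximation is assumed: the required WKB estimates are proved.

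Sect.~\ref{sect:tcm} introduces the TCM for a mirror-symmetric system, and Sect.~\ref{sect:bjj} states the results for the BJJ. The spectrum is analyzed in Sect.~\ref{sect:spec}, and the results are derived from it in Sect.~\ref{sect:der}.

\section{Time correlation matrix}
\label{sect:tcm}

A measurement takes place at $t_k=\tau_1+\dots+\tau_k$. The steps are independent and identically distributed, with mean $\bar t>0$ and finite variance $\sigma^2$. For $\lambda(x)=\langle e^{ix\tau}\rangle_\tau$ we assume $|\lambda(x)|^2\le1/(1+C_0x^2)$ with some $C_0>0$. The clock of Ref.~\cite{Z1}, $\lambda(x)=e^{i\bar\tau x}/(1-ix)$, is an example. For $k\ge2$ it follows that
\beq
|\lambda(x)|^k\le\frac{C}{1+kx^2}\ ,\qquad
|\lambda(x)^k-\lambda(x')^k|\le k\bar t\,|x-x'|\ .
\label{clock}
\eeq
Constants $C$ may change from line to line. We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

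\subsection{Diagonal elements with a mirror symmetry}

Let $H$ have $N+1$ simple levels $E_j$ with mirror parities $e_j=\pm1$, and let $w_j=|\langle E_j|\Psi_0\rangle|^2$. The average return probability $p_+$ and the average transition probability $p_-$ to the mirror image of $|\Psi_0\rangle$ are the diagonal TCM elements \cite{Z1}
\beq
p_+(k)=\sum_{j,j'}w_jw_{j'}\lambda(E_j-E_{j'})^k\ ,\qquad
p_-(k)=\sum_{j,j'}e_je_{j'}w_jw_{j'}\lambda(E_j-E_{j'})^k\ .
\label{tcm}
\eeq
Both tend to $P_N=\sum_jw_j^2$ for $k\to\infty$.

\subsection{Effect of near degeneracies}

Nearly degenerate pairs of opposite parity contribute $\pm P_N\Theta_k$ to $p_\pm$, where
\beq
\Theta_k=\frac1{P_N}\sum_{e_j\ne e_{j'},\ |E_j-E_{j'}|<1/N}w_jw_{j'}\lambda(E_j-E_{j'})^k\ .
\label{theta}
\eeq
By Eq.~(\ref{clock}), the terms of Eq.~(\ref{tcm}) with $j$ in a set $X$ and $j'$ in a set $Y$ have total modulus at most $CS_k(X,Y)$, where
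\beq
S_k(X,Y)=\sum_{j\in X,\,j'\in Y}\frac{w_jw_{j'}}{1+k(E_j-E_{j'})^2}\le\sqrt{S_k(X,X)S_k(Y,Y)}\ .
\label{CS}
\eeq
The inequality holds because the Lorentzian is a positive definite kernel. It allows us to discard weakly populated levels at all times, however small their spacings are.

\section{Bosonic Josephson junction}
\label{sect:bjj}

We consider $N$ bosons with
\beq
H=-\frac J2(a_l^\dagger a_r+a_r^\dagger a_l)+\frac U2(n_l^2+n_r^2)\ ,\qquad
u=\frac{NU}J\ ,\qquad |\Psi_0\rangle=|0,N\rangle\ ,
\eeq
and put $\hbar=J=1$. This normalization of $U$ is that of Ref.~\cite{CYZ}. It gives the $J=0$ levels and the mean-field value $u_c=2$ quoted in Ref.~\cite{Z1}. All $o(\cdot)$ terms refer to $N\to\infty$. Unless $u$ is said to be fixed, they are uniform in $0\le u\le u_0$, for any given $u_0$.

Let $\mathsf K(m)$ and $\mathsf E(m)$ be the complete elliptic integrals with parameter $m$. We define
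\beq
T(v)=\begin{cases}2\mathsf K(v^2/4)&0\le v<2\\ (4/v)\,\mathsf K(4/v^2)&v>2\end{cases}\ ,
\qquad T_N=\min\{T(u),\tfrac12\log N\}\ ,
\eeq
with $T(2)=\infty$ and $T(v)=\pi$ for $v<0$. For $v\to2$ we have $T(v)=\log(16/|v-2|)+o(1)$. We also need the function
\beq
F(x)=\frac12\erfc\frac{x-NA(u)}{\sqrt N\,B(u)}\ ,\qquad
A=\mathsf K(m)-\mathsf E(m)\ ,\quad B=\frac2u\mathsf K(m)\ ,\quad m=1-\frac4{u^2}\ .
\label{F}
\eeq
These expressions for $A$ and $B$ apply to $u\ge2$. For $u<2$ we continue them by $A=\pi(u-2)/4$ and $B=\pi/2$.

\subsection{Recurrent and decaying parts}

The main result is that, uniformly in $k\ge2$,
\begin{align}
P_N&=\frac{1+o(1)}{T_N}\sqrt{\frac\pi N}\ ,\label{PN}\\
\frac{p_\pm(k)}{P_N}&=1\pm\Theta_k+\int R^\pm_k\Big(u+\frac{2\xi}{\sqrt N}\Big)\frac{e^{-\xi^2}d\xi}{\sqrt\pi}
+o\Big(1+\frac{T_N}{\sqrt k}\Big)\ ,\label{main}
\end{align}
where
\beq
R^\pm_k(v)=\sum_{l\ne0}(\pm1)^l\lambda\Big(\frac{\pi l}{T(v)}\Big)^k\quad(v<2)\ ,\qquad
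R^\pm_k(v)=(1\pm1)\sum_{l\ne0}\lambda\Big(\frac{2\pi l}{T(v)}\Big)^k\quad(v>2)\ .
\eeq
The integral is $O(T_N/\sqrt k)$ and describes the fast decay. The slow term $\Theta_k$ obeys, uniformly in $k\ge2$ and $k_0\ge1$,
\begin{align}
&|\Theta_k-F(\log k)|\le F(\tfrac12\log k)-F(\log k)+o(1)\ ,\label{every}\\
&\frac1{k_0}\sum_{k=k_0+1}^{2k_0}|\Theta_k-F(\log k)|^2=o(1)\ .\label{typical}
\end{align}
Thus, for $k_0\gg T_N^2$ and all but a vanishing fraction of the steps in $(k_0,2k_0]$,
\beq
p_\pm(k)=P_N\,[1\pm F(\log k)+o(1)]\ .
\label{law}
\eeq
The midpoint of the transition lies on the line $A(u)=(\log k)/N$, which starts as $u\approx2+4\log k/(\pi N)$.

\subsection{Critical regime}

Let $u=2+\gamma/\sqrt N$ with fixed $\gamma$. Then $P_N\sim2\sqrt{\pi/N}/\log N$. For every $k$ with $k\gg\log^2N$ and $\log k\ll\sqrt N$, Eqs.~(\ref{main}) and (\ref{every}) give a plateau that does not depend on the clock:
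\beq
p_\pm(k)/P_N\to1\pm\tfrac12\erfc(-\gamma/2)\ .
\label{plateau}
\eeq
In particular, $p_+/p_-\to3$ at $u=2$.

To describe the approach to the plateau, put $T_*=\log(16\sqrt N)$ and let $k/T_*^2\to\chi\in(0,\infty)$. In Eq.~(\ref{main}) we insert $T(v)=T_*-\log|\gamma+2\xi|+o(1)$ and $\log\lambda(x)=i\bar tx-\sigma^2x^2/2+o(x^2)$. With Eq.~(\ref{clock}) as a dominating bound, we obtain
\beq
\frac{p_\pm(k)}{P_N}=\sum_{l\in\mathbb Z}\left[(\pm1)^l\int_{-\infty}^{-\gamma/2}G_l\,d\xi
+(1\pm1)\int_{-\gamma/2}^\infty G_{2l}\,d\xi\right]+o(1)\ ,
\label{dyn}
\eeq
\[
G_l=\pi^{-1/2}e^{-\xi^2}\,e^{i\pi l\bar tk/T_*}\,|\gamma+2\xi|^{i\pi l\bar t\chi}\,e^{-\pi^2l^2\sigma^2\chi/2}\ .
\]
At $u=2$ the integrals are given by $\int_0^\infty e^{-\xi^2}(2\xi)^{ix}d\xi=2^{ix-1}\Gamma(\frac{1+ix}2)$. This never vanishes, so the oscillations persist for every finite $\chi$. The time needed to reach the critical plateau is therefore of order $\log^2N$, whereas it is of order one at fixed $u\ne2$.

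\subsection{Decay times}
\label{sect:times}

Fix $u>2$ and $0<\eta<1/2$. By Eq.~(\ref{law}), the memory of the initial well is lost at typical times once $\log k$ exceeds $NA+O(\sqrt N)$. It comes back at exceptional times, though. There is a constant $C=C(u,\eta)$ such that, for large $N$:
\begin{itemize}
\item[(a)] Every interval $[k_0,k_0e^{C\sqrt N}]$ with $N\le k_0\le e^{2NA-2C\sqrt N}$ contains a step with $p_+\ge(2-\eta)P_N$ and $p_-\le\eta P_N$.
\item[(b)] For all $k\ge e^{2NA+C\sqrt N}$ we have $|p_\pm/P_N-1|\le\eta$.
\end{itemize}
Hence the last revival occurs at $\log k=2NA+O(\sqrt N)$.

The decay time $T_m=\max_{j\ne j'}(-1/\log|\lambda(E_j-E_{j'})|)$ of Ref.~\cite{Z1} is exponentially longer. For fixed $u>1$,
\beq
\log T_m\ge2NA_{\rm top}-o(N)\ ,\qquad A_{\rm top}=\arcosh u-\sqrt{1-u^{-2}}>\max\{A,0\}\ .
\label{Tm}
\eeq
Here $A_{\rm top}$ is the known tunneling action of the extremal doublet \cite{Garg,Pudlik}.

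\subsection{Symmetry-breaking tilt}

Now add $\varepsilon(n_l-n_r)/2$ to $H$. Uniformly in $0<\varepsilon\le N^{-4}$, the recurrent parts of the return and the transition probability become
\beq
\lim_{k\to\infty}p_\pm(k;\varepsilon)=P_N\,[1\pm F(\log\varepsilon^{-1})+o(1)]\ ,
\label{tilt}
\eeq
where $P_N$ is the value without tilt. For $\varepsilon=e^{-aN}$ with $a>0$, the return probability jumps from $P_N$ to $2P_N$ at $A(u)=a$, within a window of width $N^{-1/2}$. At the same point the transition probability drops to $o(P_N)$.

\section{Spectrum of the junction}
\label{sect:spec}

In the basis $|n\rangle=(-1)^n|n,N-n\rangle$, and up to a constant, $H$ is tridiagonal with
\[
H_{nn}=b_n=\frac uN\Big(n-\frac N2\Big)^2\ ,\qquad H_{n-1,n}=a_n=\frac12\sqrt{n(N+1-n)}\ .
\]
Its levels are simple, also with a tilt. We parametrize the energy by $\xi$, $v$ or $h$:
\[
E=\frac{uN}4+\frac{\sqrt N}2\xi=\frac{vN}4\ ,\qquad h=\frac\xi{\sqrt N}=\frac{v-u}2\ .
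\]
The separatrix $v=2$ lies at $\xi_s=(2-u)\sqrt N/2$. An energy is called {\it regular} if $|\xi|\le N^{1/100}$ and $|v-2|\ge N^{-3/5}$. For fixed $L$ it is called {\it central} if $|\xi|\le L$ and $|\xi-\xi_s|\ge1/L$. The logarithmic form of $T$ near $2$ implies $T(v)\asymp T_N$ for regular energies and $T(v)/T_N\to1$ for central energies.

This section proves four properties.
\begin{itemize}
\item[(i)] The distribution $\sum_jw_j\delta_{\xi_j}$ converges to the standard Gaussian, together with all its moments.
\item[(ii)] An energy interval of unit length within $|\xi|\le N^{1/100}$ has total weight $O(N^{-0.46})$.
\item[(iii)] Regular levels have $w_j\lesssim(1+\xi_j^4)/(\sqrt NT_N)$. Those of equal parity are at least $1/(CT_N)$ apart.
\item[(iv)] Central levels have $w_j=(1+o(1))\sqrt{2\pi/N}\,e^{-\xi_j^2/2}/T_N$. For $v<2$ they alternate in parity, with spacing $\pi/(T(v)+o(1))$. For $v>2$ they form doublets of opposite parity, with spacing $2\pi/(T(v)+o(1))$ and splitting $\Delta$ given by
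\beq
-\log\Delta=NA(u)+\sqrt NB(u)\,\xi+O(\log N)\gtrsim\sqrt N\ .
\label{split}
\eeq
\end{itemize}
Property (i) is immediate. A given moment involves only finitely many sites, and for fixed $n$ we have $2a_n/\sqrt N\to\sqrt n$ and $(b_n-b_0)/\sqrt N\to0$. These are the recursion coefficients of the Hermite polynomials.

For the other properties we use a discrete Liouville--Green method (see Ref.~\cite{Geronimo} for the general theory). The estimates have to stay uniform when two turning points approach each other.

\subsection{Adiabatic invariant}

Let $\psi_n(E)$ solve the eigenvalue recursion with $\psi_{-1}=0$ and $\psi_0=1$, so that $1/w_j=\sum_n\psi_n(E_j)^2$. The numbers
\[
g_n=\frac{\Gamma(1+\frac n2)\,\Gamma(1+\frac{N-n}2)}{\Gamma(\frac{1+n}2)\,\Gamma(\frac{1+N-n}2)}
\]
satisfy $g_{n-1}g_n=a_n^2$. Therefore $y^0_n=\sqrt{g_n}\,\psi_n$ solves
\beq
y_{n+1}+y_{n-1}=2c_ny_n\ ,\qquad c_n=\frac{E-b_n}{2g_n}\ .
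\label{rec}
\eeq
Put $z=1-2n/N$ and $r=\sqrt{1-z^2}$. Stirling's series gives, for $1\le n\le N/2$,
\beq
g_n=\frac{Nr}{4(1+\epsilon_n)}\ ,\qquad c_n=c(z)(1+\epsilon_n)\ ,\qquad c(z)=\frac{ur}2+\frac hr\ .
\label{coef}
\eeq
Here $\epsilon_n$ is a smooth, mirror-symmetric function of $n$ whose $i$th derivative is $O(n^{-1-i})$.

Where $|c_n|<1$ we write $c_n=\cos\theta_n$ and $s_n=\sin\theta_n>0$. For a real solution $y$ we define $I_n$ and $\varphi_n$ by
\[
Z_n=\frac{y_n-e^{-i\theta_n}y_{n-1}}{\sqrt{s_n}}=\sqrt{I_n}\,e^{i\varphi_n}\ ,
\qquad\text{so that}\qquad y_n=\sqrt{I_n/s_n}\,\sin(\varphi_n+\theta_n)\ .
\]
Let $\delta$ be the forward difference, and consider an interval on which
\[
\mathcal E=\max_n\frac{|\delta c_n|}{s_n^3}+\sum_n\left(\frac{|\delta^2c_n|}{s_n^3}+\frac{|\delta c_n|^2}{s_n^5}\right)
\]
is small. With $\beta_n=\delta\theta_n/(2s_n)=O(|\delta c_n|/s_n^2)$, Eq.~(\ref{rec}) becomes
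\beq
Z_{n+1}=e^{i\theta_n}Z_n\left[1-is_n\beta_n-\beta_ne^{-2i\varphi_n-3i\theta_n}+O(\beta_n^2)\right]\ .
\label{Z}
\eeq
In particular $\delta e^{2i\varphi_n}=e^{2i\varphi_n}[e^{2i\theta_n}-1+O(\beta_n)]$. Summation by parts then gives, for any sequence $f_n$,
\beq
\Big|\sum_nf_ne^{2i\varphi_n}\Big|\lesssim\max_n|\tilde f_n|+\sum_n\big(|\delta\tilde f_n|+|\beta_n\tilde f_n|\big)\ ,
\qquad\tilde f_n=\frac{f_n}{e^{2i\theta_n}-1}\ .
\label{parts}
\eeq
For $f_n=\beta_ne^{3i\theta_n}$ the right-hand side is $O(\mathcal E)$. By Eq.~(\ref{Z}), $I_n=I(1+O(\mathcal E))$ with a constant $I$ on the whole interval.

On the intervals used below, $\sum_n(|\delta\log g_n|+|\beta_n|)\lesssim\log N$. The choice $f_n=e^{2i\theta_n}/(g_ns_n)$ in Eq.~(\ref{parts}) therefore yields
\beq
\frac1I\sum_n\frac{y_n^2}{g_n}=(1+O(\mathcal E))\sum_n\frac1{2g_ns_n}+O\Big(\max_n\frac{\log N}{g_ns_n^2}\Big)\ .
\label{norm}
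\eeq

Near a turning point we use instead
\[
Q_n=s_nI_n=\tfrac12(1+c_n)(y_n-y_{n\pm1})^2+\tfrac12(1-c_n)(y_n+y_{n\pm1})^2\ ,
\]
which holds for both signs. In a direction in which $c_n\in[0,1)$ increases, $Q_n/(1+c_n)$ cannot increase and $Q_n/(1-c_n)$ cannot decrease. The first fact bounds the increments of $y$. Within $\ell$ steps from a site $n_1$ in that direction, up to and including the first site with $c_n\ge1$, we obtain
\beq
|y_n|\le\sqrt{I_{n_1}/s_{n_1}}\,\big(1+\sqrt2\,\ell s_{n_1}\big)\ .
\label{turn}
\eeq

\subsection{Solution from the edge}

In this subsection $|\xi|\le2N^{1/100}$. Let $n_0=\lceil C(1+\xi^2)\rceil$ and $n_*=\lfloor\alpha N\rfloor$, with $C$ large and $\alpha=\alpha(u_0)>0$ small. On $[n_0,n_*]$, Eq.~(\ref{coef}) gives $|c_n|\le1/2$ and
\[
|\delta c_n|+n|\delta^2c_n|\lesssim(nN)^{-1/2}+|\xi|n^{-3/2}\ .
\]
Hence $\mathcal E\lesssim1/n+N^{-1/2}$ on $[n,n_*]$ for $n\ge n_0$. We denote by $I^0$ and $\varphi^0$ the invariant and the phase of $y^0$ at $n_*$.

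For the first sites we claim
\beq
(y^0_n)^2\lesssim n_0^2\,I^0\qquad(0\le n\le n_0)\ .
\label{edge}
\eeq
If $|\xi|\le1$, only a bounded number of steps with bounded coefficients is involved. If $\xi>1$, then $c_n$ is positive and decreasing on $[0,n_0]$. Indeed, $g_{n+1}/g_n-1\gtrsim1/n_0$, while $E-b_n$ changes by a factor $1+O(N^{-1/2})$ per step. The solution is positive and increasing as long as $c_n\ge1$, and Eq.~(\ref{turn}) with $n_1=n_0$ covers the remaining sites. The case $\xi<-1$ follows by $y_n\to(-1)^ny_n$.

Since $(y_0^0)^2=g_0\asymp\sqrt N$, Eq.~(\ref{edge}) implies
\beq
I^0\gtrsim\sqrt N/(1+\xi^4)\ .
\label{Ilow}
\eeq
The sites $n\le\sqrt N$ contribute $I^0\,O(n_0^3N^{-1/2}+N^{-1/4})=o(I^0)$ to the norm. On the other sites we use Eq.~(\ref{norm}) and replace the Riemann sum by an integral. With $z_*=1-2n_*/N$,
\beq
\frac1{I^0}\sum_{n<n_*}\frac{(y^0_n)^2}{g_n}=\int_{z>z_*}\frac{dz}{\sqrt{D(z)}}+o(1)\asymp1\ ,\qquad
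D(z)=r^2-\Big(h+\frac{ur^2}2\Big)^2\ .
\label{left}
\eeq
Integrals of $D^{-1/2}$ are restricted to $D>0$.

For $|\xi|\le L$ we can evaluate $I^0$. At fixed $n$, $\psi_n$ tends to the orthonormal Hermite polynomial of the standard Gaussian. For large $n$ this polynomial equals
\[
(2/\pi n)^{1/4}\big[e^{\xi^2/4}\cos(\xi\sqrt{n+1/2}-n\pi/2)+o(1)\big]\ ,
\]
uniformly for bounded $\xi$ (Ref.~\cite{Szego}, Sect.~8.22). We let first $N\to\infty$ and then $n\to\infty$ in $I_n/\sqrt N$. The bound on $\mathcal E$ gives
\beq
I^0=(1+o(1))\sqrt{N/2\pi}\;e^{\xi^2/2}\ .
\label{I0}
\eeq

\subsection{Solutions from the center}
\label{sect:center}

Now let $E$ be regular, and let $M$ be the largest integer below $N/2$. The even and odd solutions $y^\pm$ of Eq.~(\ref{rec}) are fixed by $(y_M,y_{M+1})=(1,\pm1)$ for odd $N$. For even $N$ they are fixed by $(c_{M+1},1)$ and $(1,0)$. Their invariants and phases at $n_*$ are $I^\pm$ and $\varphi^\pm$. We show that
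\beq
\frac1{2I^\pm}\sum_{n=n_*}^{N-n_*}\frac{(y_n^\pm)^2}{g_n}=\int_{0<z<z_*}\frac{dz}{\sqrt{D(z)}}+o(1)\ .
\label{right}
\eeq

For $u\le3/2$ we have $s_n\asymp1$ and $\mathcal E\lesssim1/N$, so Eq.~(\ref{norm}) suffices. For $u>3/2$, $c_n$ is a smooth even function of $z$. On $[0,z_*]$ its derivative is $\asymp-z$ and its second derivative is bounded, and at $z=0$ it equals $v/2+O(1/N)$. If $v<2$, then $s_n^2\asymp z^2+2-v$ and $\mathcal E\lesssim1/[N(2-v)]\le N^{-2/5}$. Again Eq.~(\ref{norm}) suffices.

If $v>2$, there is a turning point $z_t\asymp\sqrt{v-2}$, and $s_n^2\asymp z^2-z_t^2$ for $z>z_t$. Put $\Lambda=\log^2N$ and let $n_1$ lie $\ell=\lceil(\Lambda^2N/z_t)^{1/3}\rceil\ll Nz_t$ sites before the turning point. Then
\[
s_{n_1}^3\asymp\Lambda z_t/N\ ,\qquad \ell s_{n_1}\asymp\Lambda\ ,\qquad Ns_{n_1}^2\gtrsim N^{2/15}\ .
\]
On $[n_*,n_1]$ we find $\mathcal E\lesssim z_t/(Ns_{n_1}^3)\asymp1/\Lambda$. The integral in Eq.~(\ref{right}) is $O(\log N)$, and its part beyond $n_1$ is $O(\ell/(Ns_{n_1}))=o(1)$. Thus Eq.~(\ref{norm}) on $[n_*,n_1]$ already produces the right-hand side of Eq.~(\ref{right}). It remains to show that the sites between $n_1$ and the center are negligible.

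In the forbidden region $n_t\le n\le M$ we write $c_n=\cosh\kappa_n$, where $\kappa_n$ increases with $n$. Downward induction in Eq.~(\ref{rec}) gives
\beq
y^-_{n-1}\ge e^{\kappa_n}y^-_n>0\ .
\label{grow}
\eeq
For an upper bound let $d_n=y^-_{n-1}-e^{-\kappa_n}y^-_n$. Then $d_M\le2e^{\kappa_M}$, $d_n\le e^{\kappa_n}d_{n+1}$ and $y^-_{n-1}\le y^-_n+d_n$.

The pair $(y_n,y_{n-1}-y_n)$ propagates downward with nonnegative coefficients. For both parities its initial entries lie between $1/N$ and $C$, because $c_M-1\gtrsim N^{-3/5}$. Hence $y^+$ is positive and monotone as well, and $1/(CN)\le y_n^+/y_n^-\le CN$. Altogether,
\beq
y^\pm_{n_t}=N^{O(1)}\exp\sum_{n=n_t}^M\kappa_n\ .
\label{barrier}
\eeq

Eq.~(\ref{turn}) and monotonicity give $(y_n^\pm)^2\lesssim\Lambda^2I^\pm/s_{n_1}$ from $n_1$ to the center. The sites up to $n_t+\ell$ therefore contribute $O(\Lambda^3/(Ns_{n_1}^2))=o(1)$ to Eq.~(\ref{right}). Beyond them, Eq.~(\ref{grow}) makes the solutions smaller by a factor $O(N^2e^{-\Lambda/C})$, which decays faster than any power of $N$. This proves Eq.~(\ref{right}).

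We also need to relate $I^\pm$ to the barrier. We have $1-c_{n_t-2}\gtrsim N^{-2}$, so the monotonicity of $Q_n/(1-c_n)$ gives $Q_{n_1}\lesssim N^2(y^\pm_{n_t})^2$. Together with Eqs.~(\ref{turn}) and (\ref{barrier}), this yields
\beq
\log I^\pm=2\sum_{n=n_t}^M\kappa_n+O(\log N)\ .
\label{Ipm}
\eeq

\subsection{Levels, weights and splittings}

The integrals in Eqs.~(\ref{left}) and (\ref{right}) add up to $T(v)/2+o(1)$. For $h=0$ this is exact, by the substitution $z=\cos\vartheta$. For $u\le3/2$ it follows by continuity. For $u>3/2$ we factorize
\beq
D=\tfrac14u^2(q_+-z^2)(z^2-q_-)\ ,\qquad q_+=1+O(h^2)\ ,\qquad q_-=(1-4/v^2)(1+O(h))\ .
\label{fact}
\eeq
Rescaling $z$ by $\sqrt{q_+}$ shows that the error is $O(|h|\log N)$.

An energy is a level of parity $\pm$ exactly when $\Phi^\pm=\varphi^\pm-\varphi^0\in\pi\mathbb Z$. To differentiate the phases, let $W_n=y_n\partial_Ey_{n-1}-y_{n-1}\partial_Ey_n$. The definition of $Z_n$ gives $\partial_E\varphi_{n_*}=W_{n_*}/I_{n_*}+O(1/N)$, and Eq.~(\ref{rec}) gives $\delta W_n=-y_n^2/g_n$. Moreover, $W_0=0$ for $y^0$ and $W_{N+1-n}=-W_n$ for $y^\pm$. Eqs.~(\ref{left}) and (\ref{right}) thus imply, for regular energies,
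\beq
\frac{d\Phi^\pm}{dE}=\frac{T(v)}2+o(1)\ ,\qquad \frac1{w_j}=I^0(E_j)\,[T(v_j)+o(1)]\ .
\label{quant}
\eeq
With Eqs.~(\ref{Ilow}) and (\ref{I0}), this proves (iii), the weights in (iv), and the spacing $2\pi/(T(v)+o(1))$ within each parity.

For (ii) we use only the solution from the edge, so the separatrix need not be excluded. Since $-d\varphi^0/dE\asymp1$, the zeros of $\psi_{n_*-1}$ have spacings $\asymp1$. By the Markov--Stieltjes inequalities (Ref.~\cite{Szego}, Sect.~3.41), the weight of the closed interval between two consecutive zeros is at most the sum of $1/\sum_{n<n_*}\psi_n^2$ over these two zeros. By Eqs.~(\ref{Ilow}) and (\ref{left}), this is $O((1+\xi^4)/\sqrt N)=O(N^{-0.46})$.

The two parities are related by the Wronskian $\mathrm{Im}(\overline{Z_n^+}Z_n^-)=y^+_ny^-_{n-1}-y^+_{n-1}y^-_n$, which is independent of $n$. For $v<2$ the data at the center make $Z^+_{M+1}/Z^-_{M+1}$ purely imaginary. Conservation of the invariants then gives $|\sin(\Phi^+-\Phi^-)|=1-O(N^{-2/5})$. So $\Phi^+-\Phi^-=\pi/2+O(N^{-1/5})$ modulo $\pi$, which proves (iv) for $v<2$.

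For $v>2$ the Wronskian has modulus $1$ or $2$, and $|\sin(\Phi^+-\Phi^-)|\asymp(I^+I^-)^{-1/2}$. By Eqs.~(\ref{Ipm}) and (\ref{quant}), each central level has a partner of opposite parity at a distance $\Delta$ with
\[
-\log\Delta=N\mathcal A(u,h)+O(\log N)\ ,\qquad \mathcal A(u,h)=\int_0^{\sqrt{q_-}}\arcosh c(z)\,dz\ .
\]
Here we have replaced a monotone Riemann sum by its integral, and bounded the effect of $\epsilon_n$ by shifts of $h$ of order $1/N$. Both steps cost $O(1)$, since Eq.~(\ref{fact}) gives the bounded derivative
\[
\partial_h\mathcal A=\int_0^{\sqrt{q_-}}\frac{dz}{\sqrt{-D}}=\frac{2\,\mathsf K(q_-/q_+)}{u\sqrt{q_+}}=B(u)+O(N^{-1/2})\ .
\]
For $u\ge2$, integration by parts gives
\[
\mathcal A(u,0)=\int_0^{\sqrt m}\frac{z^2\,dz}{\sqrt{(1-z^2)(m-z^2)}}=\mathsf K(m)-\mathsf E(m)\ ,
\]
and we integrate $\partial_h\mathcal A$ from $h=0$. For $u<2$ we integrate it from $h=(2-u)/2$, where $\mathcal A=0$. In both cases we obtain Eq.~(\ref{split}), whose lower bound follows from $\mathcal A\gtrsim v-2\ge2/(L\sqrt N)$.

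\section{Derivation of the TCM elements}
\label{sect:der}

Throughout this section we let $N\to\infty$ first and $L\to\infty$ afterwards. The symbol $\eta_L$ denotes quantities that vanish in this double limit.

\subsection{Recurrent part and fast decay}

For a set $X$ of regular levels, (iii) and $2w_jw_{j'}\le w_j^2+w_{j'}^2$ give
\[
S_k(X,X)\lesssim\frac{1+T_N/\sqrt k}{\sqrt N\,T_N}\sum_{j\in X}(1+\xi_j^4)w_j\ .
\]
By (i), the last sum is bounded, and it is $\eta_L$ for the regular levels that are not central.

The strip $|v-2|<N^{-3/5}$, $|\xi|\le N^{1/100}$ is covered by $O(N^{2/5})$ unit intervals. By (ii) it has $S_k\lesssim N^{0.4-0.92}=N^{-0.52}$. The levels with $|\xi|>N^{1/100}$ have total weight $O(1/N)$, by (i). Therefore the set $X_L$ of all non-central levels satisfies, uniformly in $k$,
\beq
S_k(X_L,X_L)\le\eta_L\,\frac{1+T_N/\sqrt k}{\sqrt N\,T_N}\ .
\label{discard}
\eeq
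By Eq.~(\ref{CS}) we may restrict $P_N$, $p_\pm$ and $\Theta_k$ to central levels.

In $w_j^2$ we now use (iv) for one factor and (i) for the other. This gives Eq.~(\ref{PN}) and the weak convergence
\beq
\frac1{P_N}\sum_jw_j^2\,\delta_{\xi_j}\to\frac{e^{-\xi^2}d\xi}{\sqrt\pi}\ .
\label{nu}
\eeq

The terms $j=j'$ and the doublets contribute $1\pm\Theta_k$ to $p_\pm/P_N$. All other central pairs have $|E_j-E_{j'}|\gtrsim1/T_N$. Fix a large number $\rho$. By Eq.~(\ref{clock}), those with $|E_j-E_{j'}|>\rho/\sqrt k$ contribute $O(T_N/(\rho\sqrt k))$, and so do the corresponding terms of $R_k^\pm$.

Closer pairs exist only if $\sqrt k\lesssim\rho T_N$, and there are $O(\rho T_N/\sqrt k)$ of them for each $j$. They have $w_{j'}/w_j\to1$. By (iv), their energy differences are the arguments of $\lambda$ in $R^\pm_k(v_j)$, up to a relative error $o(1/T_N)$. By Eq.~(\ref{clock}), this error changes $\lambda^k$ by $k\,(\rho/\sqrt k)\,o(1/T_N)=o(1)$. Levels within a bounded energy distance of the boundary of the central set are negligible. Letting $\rho\to\infty$, we find that the pairs under consideration contribute
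\[
\frac1{P_N}\sum_{j\ {\rm central}}w_j^2R_k^\pm(v_j)+o(1+T_N/\sqrt k)\ .
\]

On the central set $T(v)$ is uniformly Lipschitz in $\xi$. The estimate just made then shows that the functions $R_k^\pm/(1+T_N/\sqrt k)$ are bounded and equicontinuous there. Hence Eq.~(\ref{nu}) turns the sum into an integral. This integral can be extended to all $\xi$, because
\[
\sqrt k\,|R_k^\pm(v)|\lesssim T(v)\lesssim T_N+\log\Big(1+\frac{1+|\xi|}{|\xi-\xi_s|}\Big)\ .
\]
This proves Eq.~(\ref{main}).

\subsection{Slow decay and revivals}

Up to $\eta_L$ we have $\Theta_k=\sum_d\nu_d\,\mathrm{Re}\,\lambda_d^k$. The sum runs over central doublets, with $\lambda_d=\lambda(\Delta_d)$ and $\nu_d=2w_d^+w_d^-/P_N$. Central levels with $v<2$ satisfy $NA+\sqrt NB\xi\le O(1)$. Eqs.~(\ref{split}) and (\ref{nu}) therefore give, uniformly in $x\ge0$,
\beq
\sum_{d:\ -\log\Delta_d>x\pm N^{1/4}}\nu_d=F(x)+\eta_L\ .
\label{count}
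\eeq
By Eq.~(\ref{clock}), $\lambda_d^k\to1$ if $-\log\Delta_d>\log k+N^{1/4}$, and $\lambda_d^k\to0$ if $-\log\Delta_d<\frac12\log k-N^{1/4}$. Bounding the other terms by $\nu_d$ gives Eq.~(\ref{every}).

For Eq.~(\ref{typical}) it remains to treat the doublets with $-\log\Delta_d<\log k_0-N^{1/4}$. For these a geometric sum gives
\[
\frac1{k_0}\sum_{k=k_0+1}^{2k_0}\Big|\sum_d\nu_d\lambda_d^k\Big|^2
\le\sum_{d,d'}\nu_d\nu_{d'}\min\Big\{1,\frac2{k_0|1-\lambda_d\bar\lambda_{d'}|}\Big\}\ .
\]
Pairs with $|\xi_d-\xi_{d'}|\le N^{-1/4}$ have total weight $o(1)$, by Eq.~(\ref{nu}). For the other pairs, Eq.~(\ref{split}) shows that the splittings differ by more than a factor of two. Since $\lambda(x)=1+i\bar tx+O(x^2)$, we then have
\[
k_0|1-\lambda_d\bar\lambda_{d'}|\gtrsim k_0\max\{\Delta_d,\Delta_{d'}\}\ge e^{N^{1/4}}\ .
\]
This proves Eq.~(\ref{typical}).

Statement (b) of Sect.~\ref{sect:times} follows from Eqs.~(\ref{main}) and (\ref{every}). For (a), choose $L$ so that the non-central levels cause an error below $\eta/2$. There are $O(\sqrt N)$ central doublets. By Dirichlet's theorem on simultaneous approximation, there is an integer $1\le q\le e^{C\sqrt N}$ for which all phases $qk_0\arg\lambda_d$ lie within $\eta/4$ of $2\pi\mathbb Z$. If $C$ is large enough, Eq.~(\ref{split}) gives $qk_0\Delta_d^2\to0$, hence $|\lambda_d|^{qk_0}\to1$. Eq.~(\ref{main}) at $k=qk_0$ then proves (a).

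For Eq.~(\ref{Tm}) we consider the highest level, whose eigenvector is positive and even. The row sums of $H$ are $\frac N2(uz^2/2+r)+O(\sqrt N)$, and this expression is maximal at $r=1/u$. The maximum is an upper bound for the level. A trial vector that is constant on $\lfloor\sqrt N\rfloor$ sites near $r=1/u$ attains it up to $o(N)$. Hence $h\to1/(2u)$ and $c(z)\to\cosh\log(ur)$.

We apply Eq.~(\ref{grow}) and the comparison of $y^+$ with $y^-$ on compact parts of the region $r>1/u$. The normalized eigenvector is then at most $e^{-NA_{\rm top}/2+o(N)}$ at the center, with
\[
A_{\rm top}=\int_0^{\sqrt{1-u^{-2}}}\log(ur)\,dz=\arcosh u-\sqrt{1-u^{-2}}\ .
\]
Multiplying it by $\mathrm{sgn}(N/2-n)$ produces an odd trial vector whose energy is lower by at most $e^{-NA_{\rm top}+o(N)}$. So there is an odd level within this distance, and $-\log|\lambda(x)|\lesssim x^2$ for small $x$ gives Eq.~(\ref{Tm}). For $u>2$ the inequality $A_{\rm top}>A$ follows from $\arcosh(ur/2)<\log(ur)$.

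\subsection{Response to the tilt}

Let $V=n-N/2$ and $H_\varepsilon=H+\varepsilon V$. The two recurrent parts are $\sum_\phi\langle0|\phi\rangle^4$ and $\sum_\phi\langle0|\phi\rangle^2\langle N|\phi\rangle^2$, where $\phi$ runs over the real eigenvectors of $H_\varepsilon$.

We call a central level with $v<2$, or a central doublet, a cluster. Each cluster is at least $1/(CT_N)$ away from the rest of the spectrum. Its spectral projector $\Pi$ therefore changes by $O(\varepsilon NT_N)=o(N^{-2})$ under the tilt. Single levels thus keep their contributions.

In a doublet $|\pm\rangle$, the operator $V$ has only the off-diagonal element $\zeta=\langle+|V|-\rangle$. By Eqs.~(\ref{split}) and (\ref{Ipm}), $|+\rangle$ is $O(e^{-\sqrt N/C})$ at the center. So $\mathrm{sgn}(V)|+\rangle$ is an odd approximate eigenvector, and by (iii) it equals $\pm|-\rangle$ up to an error of the same form. It follows that $|\zeta|=\langle+|\,|V|\,|+\rangle+o(1)$, hence $1/4\le|\zeta|\le N/2$.

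Projecting the eigenvalue equation gives $(\Pi H_\varepsilon\Pi-E)\Pi\phi=O(\varepsilon^2N^2T_N)$. This is much smaller than the gap $\sqrt{\Delta^2+4\varepsilon^2\zeta^2}$ of the $2\times2$ matrix $\Pi H_\varepsilon\Pi$. The vectors $\Pi\phi$ are therefore its eigenvectors, up to $o(1)$. With $w\sim w^\pm$ there are two cases.
\begin{itemize}
\item If $\Delta\gg\varepsilon N$, the eigenvectors are $|\pm\rangle$, and the doublet contributes $2w^2$ to both sums.
\item If $\Delta\ll\varepsilon$, they are $(|+\rangle\pm|-\rangle)/\sqrt2$, and the doublet contributes $4w^2$ to the first sum and $0$ to the second.
\end{itemize}
The errors are $o(w^2)$. By Eq.~(\ref{count}), the second case has weight $F(\log\varepsilon^{-1})$, and the intermediate doublets are negligible. The clusters thus give the right-hand side of Eq.~(\ref{tilt}).

To bound the remaining eigenvectors, consider
\[
Y(\varepsilon)=\sum_{\phi,\phi'}\langle0|\phi\rangle^2\langle0|\phi'\rangle^2e^{-N(E_\phi-E_{\phi'})^2}\ .
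\]
This is the return probability averaged over Gaussian times of variance $2N$. Since $\|e^{-iH_\varepsilon t}-e^{-iHt}\|\le\varepsilon N|t|$, we have $Y(\varepsilon)-Y(0)=O(\varepsilon N^{3/2})=o(P_N)$. By Eqs.~(\ref{CS}) and (\ref{discard}) with $k=N$, $Y(0)$ is the sum of the squared cluster weights up to $\eta_LP_N$. The tilt changes this sum by $o(P_N)$.

All terms of $Y(\varepsilon)$ are nonnegative. The eigenvectors outside the clusters therefore have $\sum\langle0|\phi\rangle^4\le\eta_LP_N$. Replacing $\varepsilon$ by $-\varepsilon$ gives the same bound for $\sum\langle N|\phi\rangle^4$. The Cauchy--Schwarz inequality completes the proof of Eq.~(\ref{tilt}).

\section{Discussion and conclusions}

The decaying part of the diagonal TCM elements of the BJJ has two components. The fast one comes from the classical orbits and slows down to $k\sim\log^2N$ at the transition. The slow one comes from the populated doublets and is described by the function $F$. In Eqs.~(\ref{law}) and (\ref{tilt}), a finite observation time and a symmetry-breaking field act in the same way, with $\varepsilon$ corresponding to $1/k$.

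This sharpens the picture of Ref.~\cite{Z1} in three respects. First, the jump of the return probability survives at large $N$. It is a factor of two, and it sits at $u=2$ only for subexponential observation times. Since $P_N\to0$ on both sides, it signals a broken mirror symmetry rather than localization in the sense $\lim P_N>0$. Second, the transition probability has no peak on the critical plateau (\ref{plateau}), where it decreases monotonically with $u$. Third, $T_m$ is already exponentially large for $1<u<2$, where the probabilities relax in a time of order one. For $u>2$ it exceeds the time of the last revival by an exponential factor. The observable decay is set by the splittings near the energy of the initial state.

Our error terms are asymptotic, so they do not determine the value $1.89$ found for $N=20$. It also remains open whether revivals at exceptional times occur inside the critical window. There the number of populated doublets is too large for Dirichlet's argument.

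\end{document}
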